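\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\def \P {\mathbb{P}}
\def \R {\mathbb{R}}
\def \EE {\mathcal{E}}
\def \eps {\varepsilon}
\def \ind {\mathbf{1}}
\def \smin {s_{\min}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A distribution-free Bai--Yin bound]{A distribution-free Bai--Yin bound for the smallest singular value}
\author{Claude}
\date{Autonomous unpublished manuscript}

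\begin{abstract}
We show that the Gaussian lower bound for the smallest singular value of an $N \times n$ matrix extends, with its sharp constant, to all matrices with independent entries. Namely, if every entry has variance at least $\sigma^2$ at scale $\theta$, then with high probability
$$
\smin(A) \ge \frac{\sigma(\sqrt N - \sqrt n)}{1+\eps} - \frac{C\theta\sqrt{\ln n}}{\eps}.
$$
The entries may have different laws, arbitrary shifts and no moments at all. In particular, the bound covers matrices whose operator norm cannot be locally regularized.

As a corollary, we obtain two-sided bounds for i.i.d.\ entries with an arbitrary law. For tails of index $\alpha \in (0,2)$ and $N \ge (1+\delta)n$ they give the exact order $N^{1/\alpha}(\ln n)^{1/2-1/\alpha}$.

The proof uses a potential that joins the Batson--Spielman--Srivastava barrier to the matrix exponential, and a weighted variance inequality for product measures.
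\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

How much of the Bai--Yin law survives without moment assumptions? Let $A$ be an $N \times n$ random matrix, $N > n$, and let $\smin(A) = \min_{\|x\|_2 = 1}\|Ax\|_2$. If the entries are independent standard Gaussian variables, Gordon's theorem and concentration (\cite{Gordon, DS}) give
\begin{equation}\label{gordon}
\sqrt N - \sqrt n - t \le \smin(A) \le \|A\| \le \sqrt N + \sqrt n + t
\end{equation}
with probability at least $1 - 2e^{-t^2/2}$. By the Bai--Yin law (\cite{BY}), the edges $\sqrt N \pm \sqrt n$ are asymptotically correct for all i.i.d.\ entries with zero mean, unit variance and finite fourth moment.

With heavier tails the upper edge is lost, since the norm is governed by the longest rows and columns (\cite{Seginer}). One can try to repair it by changing a small part of the matrix, as was done for sparse random graphs in \cite{FO, LLV}. Rebrova and Vershynin \cite{ReV} proved that the order $\sqrt n$ of the norm of a square i.i.d.\ matrix can be restored in this way exactly when the entries have zero mean and finite variance. Rebrova \cite{Reb} found an explicit procedure for symmetric laws that loses a factor $\sqrt{\ln\ln n}$, and Jain, Sah and Sawhney \cite{JSS} found an algorithm with the optimal order.

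The methods for heavy tails grew out of a problem about the other edge. Net arguments bound $\smin(A)$ from below only when some substitute for a norm bound is available, and Rebrova and Tikhomirov \cite{ReT} used a regularization to provide one. So it is natural to ask the questions of \cite{ReV, Reb} about the lower edge itself. What makes $\smin(A)$ smaller than in \eqref{gordon}? Do large entries have to be removed, and what happens when local regularization of the norm is impossible?

\bigskip

We show that large entries are never an obstruction: the Gaussian lower bound needs only some spread in each entry. For a real random variable $\xi$ with an independent copy $\xi'$, define its \emph{variance at scale} $\theta > 0$ by
\begin{equation}\label{var}
\Var_\theta(\xi) := \frac12 \E \Psi(\xi - \xi'), \qquad \Psi(x) := \frac{x^2}{1 + x^2/\theta^2}.
\end{equation}
This number is at most $\theta^2/2$ and does not change when a constant is added to $\xi$. As $\theta \to \infty$, it increases to the usual variance, finite or not. Our main result is the following.

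\begin{theorem}[Distribution-free lower bound]\label{main}
Let $N > n$ and $\sigma, \theta > 0$. Let $A$ be an $N \times n$ random matrix with independent real entries such that $\Var_\theta(A_{ij}) \ge \sigma^2$ for all $i, j$. Then for any $\eps > 0$ and $t \ge 0$, with probability at least $1 - e^{-2t}$,
\begin{equation}\label{main estimate}
\smin(A)^2 \ge \frac{\sigma^2(\sqrt N - \sqrt n)^2}{(1+\eps)^2} - \frac{16\,\theta^2}{\eps^2}\,(\ln n + t).
\end{equation}
With the same probability, simultaneously for all $k \le n$, the $k$-th smallest singular value satisfies this bound with $\ln(n/k)$ in place of $\ln n$.

Both statements also hold for $AU$, where $A$ is an $N \times m$ matrix with entries as above and $U$ is a fixed $m \times n$ matrix with orthonormal columns.
\end{theorem}

Note that the assumptions are preserved when any deterministic matrix is added to $A$, whatever its norm.

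\begin{remark}[Sharpness]\label{sharpness}
The first term in \eqref{main estimate} is asymptotically attained by Gaussian matrices. The order of the second term cannot be improved either. Let $N \ge 2n$, and let the entries be random signs, each kept with probability $p = (\ln n)/(4N)$ and replaced by zero otherwise. We may take $\theta = 1$ and $\sigma^2 = p/5$, so the first term has order $\ln n$. But with high probability $A$ has a zero column.
\end{remark}

\begin{remark}[Regularized matrices]\label{regularized}
By a union bound, \eqref{main estimate} holds for all submatrices with $N' = N - \lfloor \alpha N \rfloor > n$ rows at once, if $N$ is replaced by $N'$ and $t$ by $t + \alpha N \ln(e/\alpha)$. Hence it holds for every matrix that agrees with $A$ outside $\alpha N$ rows. For fixed $\sigma$, $\theta$ and $\eps$, the loss divided by $N$ tends to zero with $\alpha$. So zeroing out a small submatrix to repair the norm, as in \cite{ReV, Reb, JSS}, preserves the lower edge.
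\end{remark}

Let us compare Theorem~\ref{main} with earlier work in three special cases.

\smallskip

\emph{Finite variance.} Tikhomirov \cite{T15} proved the Bai--Yin limit for $\smin(A)$ when the entries are i.i.d.\ with a fixed centered law of unit variance. Extensions to isotropic rows are due to Chafa\"{\i} and Tikhomirov \cite{CT} and to Yaskov \cite{Yaskov}. Theorem~\ref{main} gives $\smin(A) \ge \sqrt N - \sqrt n - o(\sqrt N)$ with high probability for any triangular array such that $\min_{i,j}\Var_{\theta}(A_{ij}) \ge 1 - o(1)$ at some scale $\theta = o(\sqrt{N/\ln n})$. Neither centering nor an upper bound on the variances is needed.

\smallskip

\emph{No moments.} The closest earlier result is another theorem of Tikhomirov \cite{T16}. It gives $\smin(A + M) \ge c(\beta, \delta)\sqrt N$ with exponentially high probability, for any fixed $M$, if $N \ge (1+\delta)n$ and the entries are i.i.d.\ with $\sup_a \P\{|A_{ij} - a| \le 1\} \le 1 - \beta$. Such entries have $\Var_1(A_{ij}) \ge \beta/4$. Thus Theorem~\ref{main} gives $\smin(A+M) \gtrsim \sqrt\beta\,(\sqrt N - \sqrt n)$ whenever the right side exceeds $C\sqrt{\ln n}$, and the laws of the entries may differ.

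\smallskip

\emph{Sparse matrices.} Let the entries be copies of a centered variable $\xi$ of unit variance, each kept with probability $p$. Then
$$
\Var_\theta(A_{ij}) = p(1-p)\E\Psi(\xi) + p^2\Var_\theta(\xi),
$$
which is at least $(1-\eps)p$ for large $\theta$, uniformly in $p$. So with probability at least $1 - n^{-2}$,
$$
\smin(AU) \ge (1 - \eps)\sqrt p\,(\sqrt N - \sqrt n) \quad \text{if} \quad p(\sqrt N - \sqrt n)^2 \ge C(\eps, \xi)\ln n.
$$
For $U = I$, sharp bounds under boundedness assumptions appear in \cite{DZ, BrvH}. For general $U$, this is the lower half of a sparse subspace embedding. Two-sided embeddings with $N = (1+\delta)n$ and $O(\ln^4 n)$ nonzero entries per column were obtained in \cite{CDDR}. Tropp \cite{Tropp} proved the lower half at sparsity $O(\ln n)$ when $N/n$ is a large enough constant. Here sparsity $O(\ln n)$ suffices for every fixed $\delta > 0$, and the constant is the Gaussian one.

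\bigskip

The scale $\theta$ in Theorem~\ref{main} is a free parameter. Choosing it well gives two-sided bounds for i.i.d.\ entries with any law, which may depend on the dimensions. For $u > 0$, let
\begin{equation}\label{Lu}
\theta(u) := \inf\{\theta > 0 : N\Var_\theta(A_{11}) \le u\theta^2\}, \qquad L(u) := \theta(u)\sqrt u.
\end{equation}

\begin{corollary}[Arbitrary i.i.d.\ entries]\label{iid}
Let $N > n \ge 2$ and $\gamma = 1 - \sqrt{n/N}$. If $A$ is an $N \times n$ matrix with i.i.d.\ entries, then with probability at least $1 - n^{-2} - e^{-\sqrt n/6}$,
\begin{equation}\label{two sided}
\frac{\gamma}{4}\, L\Big(\frac{200\ln n}{\gamma^2}\Big) \le \smin(A) \le 3\, L\Big(\frac{\ln n}{16}\Big).
\end{equation}
In particular, suppose the law is fixed, $\P\{|A_{11}| > x\} \asymp x^{-\alpha}$ as $x \to \infty$ for some $\alpha \in (0,2)$, and $N \ge (1+\delta)n$. Then for large $n$, with the same probability,
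\begin{equation}\label{levy}
\smin(A) \asymp N^{1/\alpha}(\ln n)^{1/2 - 1/\alpha},
\end{equation}
with constants depending only on $\delta$ and on the law.
\end{corollary}

The upper bound in \eqref{two sided} comes from two columns that are close to each other. So, up to the factors inside and in front of $L$, this is the only obstruction at the lower edge. For symmetric laws with tail index $\alpha$ and proportional dimensions, the upper bound in \eqref{levy} is due to Bao, Lee and Xu \cite{BLX}, and Han \cite{Han} proved the lower bound up to a power of $\ln n$. Corollary~\ref{iid} closes this gap.

For a fixed law, Theorem~\ref{main} is informative when $N - n \ge C\sqrt{n\ln n}$. A simpler argument reaches much closer to square matrices, without the sharp constant.

\begin{theorem}[Almost square matrices]\label{almost square}
For every $\beta \in (0,1]$ there are $c, C > 0$ such that the following holds. Let $n \ge 2$ and $n + C\ln n \le N \le 2n$. Let $A$ be an $N \times n$ matrix with independent entries, and let $A'$ be an independent copy. If
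$$
\E (A_{ij} - A'_{ij})^2\, \ind_{\{|A_{ij} - A'_{ij}| \le 1\}} \ge \beta \quad \text{for all } i, j,
$$
then $\smin(A) \ge c(\sqrt N - \sqrt n)$ with probability at least $1 - e^{-c(N-n)}$.
\end{theorem}

Every non-constant random variable satisfies this condition after rescaling. Hence for any fixed non-degenerate law, any shift and all $N \ge n + C\ln n$, the two theorems give a lower bound of order $\sqrt N - \sqrt n$. This order was established by Rudelson and Vershynin \cite{RV} for subgaussian entries and by Livshyts \cite{Livshyts} under second moment assumptions. Their results cover smaller values of $N - n$ as well.

\bigskip

The proof of Theorem~\ref{main} adds the rows one at a time and follows a soft version of the smallest eigenvalue. This scheme comes from Batson, Spielman and Srivastava \cite{BSS} and Srivastava and Vershynin \cite{SV}, and it was also used in \cite{CT, Yaskov}. We change it in three ways.

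First, the usual potential $1/x$ finds the correct edge of the bulk, but it stalls when a few eigenvalues lag behind, as they do in sparse matrices. The exponential potential of matrix Chernoff bounds (\cite{AW}) tolerates such eigenvalues, but it needs $n\ln n$ rows. We glue the two functions together and show that the Sherman--Morrison update survives as an inequality, with no loss in constants. (Mixtures of the two corresponding regularizers are used in online learning, see \cite{ZS}.)

Second, we never estimate the length of a row. Rows with huge entries may contribute nothing, and we count them through their leverage scores, whose average is known by exchangeability. See \cite{Mourtada} for a use of this identity in least squares.

Third, we prove that a row with independent entries makes progress in every direction, in proportion to its expected weight in the Sherman--Morrison formula. This is Proposition~\ref{row proposition}, which takes the place of all moment estimates.

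\subsection{Notations and structure of the paper}

Unless stated otherwise, $C$ and $c$ are positive absolute constants that may change between lines. We write $a \lesssim b$ for $a \le Cb$, and $a \asymp b$ when each side is bounded by a constant multiple of the other. For symmetric matrices, $X \preceq Y$ means that $Y - X$ is positive semidefinite. Functions of symmetric matrices are defined by the spectral theorem, and $X - \ell$ stands for $X - \ell I$. We let $x_+ = \max(x, 0)$.

Section~\ref{rank one section} contains deterministic facts about the potential. In Section~\ref{row section} we prove the inequality for one random row. These are combined in Section~\ref{proof section} to prove Theorem~\ref{main}. Corollary~\ref{iid} and Theorem~\ref{almost square} are proved in Sections~\ref{corollary section} and~\ref{square section}, and Section~\ref{discussion section} discusses what remains open.

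\section{Auxiliary results for rank one updates}\label{rank one section}

The goal of this section is to define the soft smallest eigenvalue and to see how it responds to a new row.

\subsection{The potential}

Define three positive non-increasing functions on $\R$ by
$$
f(x) := \begin{cases} 1/x, & x \ge 1,\\ e^{1-x}, & x \le 1,\end{cases}
\qquad g(x) := \frac{1}{\max(x,1)}, \qquad \rho := -f' = fg.
$$
Note that $f(x) \ge e^{1-x}$ for all $x$, that $1/g$ is $1$-Lipschitz, and that $\ln\rho$ is $2$-Lipschitz.

Fix a number $\varphi \in (0, n]$. Since $f$ is a decreasing bijection from $\R$ onto $(0,\infty)$, for every symmetric $n \times n$ matrix $S$ there is a unique number $\ell(S)$ such that
\begin{equation}\label{soft edge}
\Tr f(S - \ell(S)) = \varphi.
\end{equation}
We have $\ell(0) = -n/\varphi$, and $S \preceq S'$ implies $\ell(S) \le \ell(S')$. Let
$$
G(S) := g(S - \ell(S)), \qquad R(S) := \frac{\rho(S - \ell(S))}{\Tr\rho(S - \ell(S))}.
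$$
Then $0 \preceq G(S) \preceq I$, while $R(S) \succeq 0$ has unit trace.

Our choice of $f$ is explained by the following variational bound.

\begin{lemma}\label{variational}
Let $Z$ be symmetric, $D \succeq 0$, and let $Z + D$ be positive definite. Then
$$
\Tr f(Z) \le \Tr\big[e^D (Z + D)^{-1}\big].
$$
\end{lemma}

\begin{proof}
First let $z$ and $d \ge 0$ be numbers with $z + d > 0$. If $z \ge 1$, then $e^d/(z+d) \ge (1+d)/(z+d) \ge 1/z$. If $z \le 1$, then $e^d/(z+d) \ge e^{1-z}$, because $z + d \le e^{z+d-1}$. In both cases $e^d/(z+d) \ge f(z)$.

Now let $(u_i)$ be an orthonormal eigenbasis of $Z$ with eigenvalues $z_i$, and put $d_i = \ip{u_i}{Du_i} \ge 0$. We apply the Golden--Thompson inequality $\Tr e^Xe^Y \ge \Tr e^{X+Y}$, and then Jensen's inequality for $\exp$ and for $\ln$:
\begin{align*}
\Tr\big[e^D(Z+D)^{-1}\big] &\ge \Tr\exp\big(D - \ln(Z + D)\big) \\
&\ge \sum_i \exp\big(d_i - \ip{u_i}{\ln(Z+D)u_i}\big) \ge \sum_i \frac{e^{d_i}}{z_i + d_i}.
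\end{align*}
By the scalar case, the last sum is at least $\Tr f(Z)$.
\end{proof}

\subsection{Adding one row}

In the next two lemmas $S \succeq 0$, $y \in \R^n$, and
$$
S' := S + yy^T, \qquad w := \frac{1}{1 + \ip{y}{G(S)y}}.
$$
We call $w$ the \emph{weight} of the row $y$.

\begin{lemma}[Growth of the soft edge]\label{growth}
We have
$$
e^{2(\ell(S') - \ell(S))} \ge 1 + 2w\ip{y}{R(S)y}.
$$
\end{lemma}

\begin{proof}
Let $X = S - \ell(S)$, $X' = X + yy^T$, $G = G(S)$ and $D = (I - X)_+$. Then $X + D = G^{-1}$, $e^DG = f(X)$ and $Ge^DG = \rho(X)$. By the Sherman--Morrison formula,
$$
(X' + D)^{-1} = G - w\, Gyy^TG.
$$
So Lemma~\ref{variational} with $Z = X'$ gives
\begin{equation}\label{drop}
\Tr f(X') \le \varphi - w\ip{y}{\rho(X)y}.
\end{equation}
Let $\delta = \ell(S') - \ell(S) \ge 0$, so that $\Tr f(X' - \delta) = \varphi$. Since $\ln\rho$ is $2$-Lipschitz and $\Tr\rho(X') \le \Tr\rho(X)$,
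$$
\varphi - \Tr f(X') = \int_0^\delta \Tr\rho(X' - s)\, ds \le \frac{e^{2\delta} - 1}{2}\Tr\rho(X).
$$
Comparing this with \eqref{drop} proves the lemma.
\end{proof}

The next lemma bounds $1 - w$ by the leverage of $y$ in the enlarged matrix, and it bounds the total leverage of all the rows.

\begin{lemma}[Leverage]\label{leverage}
We have
$$
w \ge 1 - \ip{y}{G(S')y} \qquad \text{and} \qquad \Tr[S\,G(S)] \le n + \varphi\,\ell(S).
$$
\end{lemma}

\begin{proof}
Keep the notation $X, X'$, and let $q = \ip{y}{g(X)y}$ and $q' = \ip{y}{g(X')y}$. Let $P_\lambda$ and $P'_\mu$ be the spectral projections of $X$ and $X'$. They satisfy $(\mu - \lambda)P_\lambda P'_\mu = P_\lambda yy^TP'_\mu$. Hence
\begin{align*}
q - q' &= \sum_{\lambda, \mu}(g(\lambda) - g(\mu))\ip{y}{P_\lambda P'_\mu y} \\
&= \sum_{\lambda \ne \mu}\frac{g(\lambda) - g(\mu)}{\mu - \lambda}\,\|P_\lambda y\|_2^2\,\|P'_\mu y\|_2^2.
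\end{align*}
Since $1/g$ is $1$-Lipschitz, each fraction is at most $g(\lambda)g(\mu)$. So $q - q' \le qq'$, which means that $w = 1/(1+q) \ge 1 - q'$. Also $q' \le \ip{y}{G(S')y}$, because $g$ is non-increasing and $\ell(S') \ge \ell(S)$. This proves the first claim.

For the second claim, let $\lambda \ge 0$ be an eigenvalue of $S$, and write $\ell = \ell(S)$ and $x = \lambda - \ell$. By \eqref{soft edge}, it is enough to check that $\lambda g(x) \le 1 + \ell f(x)$. For $x \ge 1$ this is an equality. For $x \le 1$,
$$
1 + \ell f(x) - \lambda g(x) = (1 - xe^{1-x}) + \lambda(e^{1-x} - 1),
$$
and both terms are non-negative.
\end{proof}

\section{From single entries to random rows}\label{row section}

In view of Lemma~\ref{growth}, we need a lower bound for the second moments of a random row multiplied by its weight. The weight depends on the row and may be far from concentrated. Nevertheless, the row behaves almost as well as if the two were independent.

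\begin{proposition}\label{row proposition}
Let $\xi \in \R^m$ have independent bounded coordinates with $\Var_\theta(\xi_j) \ge \sigma^2$. Let $H \succeq 0$ and $w = (1 + \ip{\xi}{H\xi})^{-1}$. Then for any unit vector $v \in \R^m$,
\begin{equation}\label{row estimate}
\E\big[w\ip{\xi}{v}^2\big] \ge \frac{\sigma^2\,\E w}{\big(1 + 2\theta\|H\|^{1/2}\big)^2}.
\end{equation}
\end{proposition}

Boundedness only ensures integrability, and the bound on the coordinates does not enter \eqref{row estimate}. We start with a one-dimensional lemma, which is the reason for the choice of $\Psi$ in \eqref{var}.

\begin{lemma}\label{negative type}
Let $\zeta, \zeta'$ be i.i.d.\ and let $W \ge 0$ be a bounded measurable function. Then
$$
\E\big[\Psi(\zeta - \zeta')\max(W(\zeta), W(\zeta'))\big] \ge 2\Var_\theta(\zeta)\,\E W(\zeta).
$$
\end{lemma}

\begin{proof}
Integrating over the level sets of $W$, we may assume that $W$ is the indicator of a set $J$ with $p = \P\{\zeta \in J\} > 0$. Let $\mu$ be the law of $\zeta$, and let $\mu_J$ be this law conditioned on $J$. Write
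$$
[\mu_1, \mu_2] := \iint \Psi(x - x')\, d\mu_1(x)\, d\mu_2(x').
$$
We have $\Psi(x) = \theta^2 - \theta^2/(1 + x^2/\theta^2)$. The function $1/(1+x^2)$ is positive definite, being the characteristic function of the Laplace law. Since $\mu - \mu_J$ has total mass zero, it follows that $[\mu - \mu_J, \mu - \mu_J] \le 0$. Therefore the left side in the lemma equals
$$
2p\,[\mu_J, \mu] - p^2[\mu_J, \mu_J] \ge p\,[\mu, \mu] + (p - p^2)[\mu_J, \mu_J] \ge p\,[\mu,\mu].
$$
It remains to note that $[\mu,\mu] = 2\Var_\theta(\zeta)$.
\end{proof}

\subsection{Proof of Proposition~\ref{row proposition}}

As in the Cram\'er--Rao inequality, we will test $\ip{\xi}{v}$ against a suitable score. The score is built from exchangeable pairs, in the manner of Stein's method (see \cite{Chatterjee}).

\bigskip

\textbf{Step 1. The score.}

Let $\xi'$ be an independent copy of $\xi$, and let $\E'$ denote expectation over $\xi'$ only. Let $\xi^{(j)}$ be the vector $\xi$ with $\xi_j$ replaced by $\xi'_j$. Put
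$$
\Delta_j := \xi_j - \xi'_j, \qquad w_j := \big(1 + \ip{\xi^{(j)}}{H\xi^{(j)}}\big)^{-1}, \qquad w_j^* := \max(w, w_j).
$$
The function $\chi(x) := x/(1 + x^2/\theta^2)$ is odd and $1$-Lipschitz, and $x\chi(x) = \Psi(x)$. Define
$$
T := \sum_j v_j\, \E'\big[\chi(\Delta_j)\, w_j^*\big], \qquad \EE := \frac12\sum_j v_j^2\, \E\big[\Psi(\Delta_j)\, w_j^*\big].
$$
We apply Lemma~\ref{negative type} to each $\xi_j$, conditionally on the other coordinates, and get
\begin{equation}\label{energy}
\EE \ge \sigma^2\, \E w.
\end{equation}

Exchanging $\xi_j$ with $\xi_j'$ changes the sign of $\chi(\Delta_j)$ and preserves $w_j^*$. So any bounded variable $F = F(\xi)$ satisfies
\begin{equation}\label{by parts}
\E[FT] = \frac12\sum_j v_j\, \E\big[(F(\xi) - F(\xi^{(j)}))\,\chi(\Delta_j)\, w_j^*\big].
\end{equation}
We use this identity for $\ip{\xi}{v}$ and for $B := \sum_j v_j\E'\chi(\Delta_j)$. Since $\chi$ is $1$-Lipschitz, $|B(\xi) - B(\xi^{(j)})| \le |v_j\Delta_j|$. Thus \eqref{by parts} gives
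\begin{equation}\label{two tests}
\E\big[\ip{\xi}{v}T\big] = \EE, \qquad \E[BT] \le \EE.
\end{equation}

\bigskip

\textbf{Step 2. The score is close to $wB$.}

Consider the function $r(x) = (1 + \ip{x}{Hx})^{1/2}$. It is convex, and its gradient $Hx/r(x)$ has length at most $\|H\|^{1/2}$. We abbreviate $r = r(\xi)$, $r_j = r(\xi^{(j)})$ and $\partial_j r = \partial_j r(\xi)$, so that $w = r^{-2}$ and $w_j = r_j^{-2}$. Let
$$
V := r\,(T - wB) = r\sum_j v_j\, \E'\big[\chi(\Delta_j)(w_j - w)_+\big].
$$
Only the changes that decrease $r$ appear here. As in the proof of the convex Poincar\'e inequality (see \cite{BLM}), convexity controls such changes however large $\Delta_j$ is: we have $r - r_j \le |\Delta_j|\,|\partial_j r|$. On the event $\{w_j > w\}$ we obtain
$$
r\,(w_j - w) = w_j\,(r - r_j)\,\frac{r + r_j}{r} \le 2w_j\,|\Delta_j|\,|\partial_j r|.
$$
Therefore
$$
|V| \le 2\sum_j |\partial_j r|\,|v_j|\, K_j, \qquad \text{where } K_j := \E'\big[\Psi(\Delta_j)\, w_j \ind_{\{w_j > w\}}\big].
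$$
Since $0 \le K_j \le \theta^2$, the Cauchy--Schwarz inequality gives
$$
V^2 \le 4\theta^2\|H\|\sum_j v_j^2K_j.
$$
By the symmetry between $\xi_j$ and $\xi_j'$, we have $\E K_j \le \frac12\E[\Psi(\Delta_j)w_j^*]$. So,
\begin{equation}\label{error}
\E V^2 \le \eta^2\EE, \qquad \text{where } \eta := 2\theta\|H\|^{1/2}.
\end{equation}

\bigskip

\textbf{Step 3. Conclusion.}

Let $M = (\E r^2T^2)^{1/2}$. The definition of $V$ says that $r^2T = B + rV$. By \eqref{two tests} and \eqref{error},
$$
M^2 = \E[BT] + \E[rT \cdot V] \le \EE + \eta\sqrt{\EE}\, M.
$$
This implies $M \le (1 + \eta)\sqrt\EE$. Using \eqref{two tests} once more,
$$
\EE = \E\big[r^{-1}\ip{\xi}{v}\cdot rT\big] \le \big(\E w\ip{\xi}{v}^2\big)^{1/2}\,(1 + \eta)\sqrt\EE.
$$
So $\E w\ip{\xi}{v}^2 \ge \EE/(1+\eta)^2$, and \eqref{energy} completes the proof. \qed

\section{Conclusions: proof of Theorem~\ref{main}}\label{proof section}

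We prove the statement for $AU$, which includes the case $U = I$.

\bigskip

\textbf{Step 1. Reductions.}

We may assume that the entries are bounded. Indeed, as $K \to \infty$, the matrix with entries $A_{ij}\ind_{\{|A_{ij}| \le K\}}$ eventually coincides with $A$, and the variances at scale $\theta$ converge by bounded convergence. So the conclusion passes to the limit.

Multiplying $A$, $\sigma$ and $\theta$ by $\eps/(4\theta)$, we may also assume that $\eps = 4\theta$. Let $\lambda_1 \le \dots \le \lambda_n$ be the eigenvalues of $(AU)^TAU$. We must show that with probability at least $1 - e^{-2t}$,
\begin{equation}\label{goal}
\lambda_k \ge \frac{\sigma^2(\sqrt N - \sqrt n)^2}{(1 + 4\theta)^2} - \ln\frac nk - t \qquad \text{for all } k \le n.
\end{equation}
The parameter $\varphi \in (0, n]$ will be chosen in Step 5. Put
$$
\kappa := \frac{\sigma^2}{(1 + 2\sqrt3\,\theta)^2}, \qquad \nu := \frac{\kappa}{1 + 2\kappa}.
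$$

\bigskip

\textbf{Step 2. One random row.}

Fix a matrix $S \succeq 0$. Let $\xi$ be a row of $A$, let $Y = U^T\xi$, and let $w = (1 + \ip{Y}{G(S)Y})^{-1}$. We claim that
\begin{equation}\label{one row}
\E e^{-2(\ell(S + YY^T) - \ell(S))} \le 1 - 2\nu\,\E w.
\end{equation}
The matrix $R(S)$ is a convex combination of matrices $vv^T$ with $\|v\|_2 = 1$. By Lemma~\ref{growth} and the convexity of $z \mapsto 1/(1+2z)$, it suffices to show that for every unit vector $v$,
\begin{equation}\label{one direction}
\E\frac{1}{1 + 2w\ip{Y}{v}^2} \le 1 - 2\nu\,\E w.
\end{equation}
Let
$$
\tilde w := \big(1 + \ip{Y}{G(S)Y} + 2\ip{Y}{v}^2\big)^{-1}, \qquad \Gamma := \E\big[\tilde w\ip{Y}{v}^2\big].
$$
The left side of \eqref{one direction} equals $1 - 2\Gamma$. Apply Proposition~\ref{row proposition} with the unit vector $Uv$ and the matrix $H = U(G(S) + 2vv^T)U^T$, whose norm is at most $3$. It gives $\Gamma \ge \kappa\E\tilde w$. Also,
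$$
w - \tilde w = 2w\tilde w\ip{Y}{v}^2 \le 2\tilde w\ip{Y}{v}^2.
$$
Hence $\Gamma \ge \kappa(\E w - 2\Gamma)$, that is, $\Gamma \ge \nu\E w$. This proves \eqref{one direction} and \eqref{one row}.

\bigskip

\textbf{Step 3. Random order of the rows.}

Let $\pi$ be a uniform random permutation of $\{1, \dots, N\}$, independent of $A$, and let $Y_k \in \R^n$ be the row of $AU$ with index $\pi(k)$. The sequence $Y_1, \dots, Y_N$ is exchangeable. Define
$$
S_k := \sum_{i \le k}Y_iY_i^T, \qquad \ell_k := \ell(S_k), \qquad Z_k := e^{-2\ell_k},
$$
and let $W_k := (1 + \ip{Y_k}{G(S_{k-1})Y_k})^{-1}$ be the weight of the $k$-th row.

Condition on $\pi$ and on $Y_1, \dots, Y_{k-1}$. The row of $A$ with index $\pi(k)$ keeps its law, so \eqref{one row} applies. Since $Z_k \le Z_{k-1}$, we get
\begin{equation}\label{first recursion}
\E Z_k \le \E Z_{k-1} - 2\nu\E[Z_{k-1}W_k] \le \E Z_{k-1} - 2\nu\E[Z_kW_k].
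\end{equation}
Both $Z_k$ and $G(S_k)$ are symmetric functions of $Y_1, \dots, Y_k$. By exchangeability,
$$
\E\big[Z_k\ip{Y_k}{G(S_k)Y_k}\big] = \frac1k\,\E\big[Z_k\Tr (S_kG(S_k))\big].
$$
So the two parts of Lemma~\ref{leverage} yield
$$
\E[Z_kW_k] \ge \E\Big[Z_k\Big(1 - \frac{n + \varphi\ell_k}{k}\Big)\Big].
$$
Substituting this into \eqref{first recursion}, we obtain
\begin{equation}\label{recursion}
\E\Big[Z_k\Big(1 + 2\nu - 2\nu\,\frac{n + \varphi\ell_k}{k}\Big)\Big] \le \E Z_{k-1}.
\end{equation}

\bigskip

\textbf{Step 4. Solving the recursion.}

Let
$$
a := \frac{\nu}{1 + \nu\varphi}, \qquad b := \frac12\ln(1 + 2a) \le a,
$$
and consider the normalized variables
$$
Q_k := \exp\big(-2(\ell_k + n/\varphi - bk)\big), \qquad Q_0 = 1.
$$
Then $n + \varphi\ell_k = \varphi bk - \frac12\varphi\ln Q_k$. Since $\nu(1 - \varphi b) \ge \nu(1 - \varphi a) = a$ and $e^{2b} = 1 + 2a$, inequality \eqref{recursion} implies
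$$
(1 + 2a)\E Q_k + \frac{\nu\varphi}{k}\E[Q_k\ln Q_k] \le (1 + 2a)\E Q_{k-1}.
$$
It follows by induction that $\E Q_k \le 1$ for all $k$. Indeed, if $\E Q_k > 1$, then $\E[Q_k\ln Q_k] > 0$ by Jensen's inequality, and so $\E Q_{k-1} > 1$. By Markov's inequality, with probability at least $1 - e^{-2t}$,
\begin{equation}\label{edge bound}
\ell_N \ge bN - n/\varphi - t.
\end{equation}

\bigskip

\textbf{Step 5. Choice of $\varphi$.}

Let
$$
\varphi_0 := \frac{\sqrt n}{\nu(\sqrt N - \sqrt n)}, \qquad \varphi := \min(\varphi_0, n).
$$
Then $a \ge a_0 := \nu/(1 + \nu\varphi_0) = \nu(\sqrt N - \sqrt n)/\sqrt N$, and thus $b \ge a_0 - a_0^2$. Also $n/\varphi \le n/\varphi_0 + 1$. Consequently,
\begin{equation}\label{optimized}
bN - \frac n\varphi \ge a_0N - a_0^2N - \frac{n}{\varphi_0} - 1 = \nu(1 - \nu)(\sqrt N - \sqrt n)^2 - 1.
\end{equation}
Since $\sigma^2 \le \theta^2/2$,
\begin{equation}\label{constant}
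\nu(1 - \nu) = \frac{\kappa(1 + \kappa)}{(1 + 2\kappa)^2} \ge \frac{\kappa}{1 + 4\kappa} = \frac{\sigma^2}{(1 + 2\sqrt3\,\theta)^2 + 4\sigma^2} \ge \frac{\sigma^2}{(1 + 4\theta)^2}.
\end{equation}
Finally, $S_N = (AU)^TAU$. By \eqref{soft edge}, for every $k \le n$,
$$
k\,e^{1 - (\lambda_k - \ell_N)} \le k f(\lambda_k - \ell_N) \le \varphi \le n.
$$
So $\lambda_k \ge \ell_N + 1 - \ln(n/k)$. Together with \eqref{edge bound}, \eqref{optimized} and \eqref{constant}, this gives \eqref{goal} and proves Theorem~\ref{main}. \qed

\section{Proof of Corollary~\ref{iid}}\label{corollary section}

Let $\Delta = A_{11} - A_{12}$. The function
$$
K(\theta) := \frac{N\Var_\theta(A_{11})}{\theta^2} = \frac N2\,\E\frac{\Delta^2}{\theta^2 + \Delta^2}
$$
is continuous and non-increasing on $(0, \infty)$, and it tends to zero at infinity. Hence $K(\theta) \le u$ for $\theta > \theta(u)$, and $K(\theta(u)) = u$ if $\theta(u) > 0$.

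\bigskip

For the lower bound, let $u = 200\gamma^{-2}\ln n$. We may assume that $\theta := \theta(u) > 0$. Apply Theorem~\ref{main} with $\sigma^2 = u\theta^2/N$, $\eps = 1$ and $t = \ln n$. With probability at least $1 - n^{-2}$,
$$
\smin(A)^2 \ge \frac{\gamma^2u\theta^2}{4} - 32\theta^2\ln n = 18\,\theta^2\ln n \ge \frac{\gamma^2L(u)^2}{16}.
$$

\bigskip

For the upper bound, let $u = (\ln n)/16$ and $\theta > \theta(u)$. From $K(\theta) \le u$ we get
$$
p := \P\{|\Delta| > \theta\} \le \frac{4u}{N} \le \frac12, \qquad \E\Delta^2\ind_{\{|\Delta| \le \theta\}} \le \frac{4\theta^2u}{N}.
$$
The difference of two columns of $A$ consists of $N$ independent copies of $\Delta$. All of them lie in $[-\theta, \theta]$ with probability $(1-p)^N \ge e^{-8u} = n^{-1/2}$. Conditionally on this event, the squared length of the difference has mean at most $8\theta^2u$. So with probability at least $1/(2\sqrt n)$ this squared length is at most $16\theta^2u$, in which case $\smin(A)^2 \le 8\theta^2u$.

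There are at least $n/3$ disjoint pairs of columns, and they are independent. Thus
$$
\P\{\smin(A)^2 > 8\theta^2u\} \le e^{-\sqrt n/6}.
$$
Letting $\theta$ decrease to $\theta(u)$ completes the proof of \eqref{two sided}.

\bigskip

Finally, suppose that $\P\{|A_{11}| > x\} \asymp x^{-\alpha}$ with $\alpha \in (0,2)$. The tail of $\Delta$ has the same order, and integration by parts gives $K(\theta) \asymp N\theta^{-\alpha}$ for large $\theta$. Therefore $L(u) \asymp N^{1/\alpha}u^{1/2 - 1/\alpha}$ whenever $N/u$ is large. Since $\gamma$ is bounded below in terms of $\delta$, \eqref{levy} follows from \eqref{two sided}. \qed

\section{Proof of Theorem~\ref{almost square}}\label{square section}

We combine two known devices. One is the projection of a block of columns away from all other columns, from \cite{RV}. The other is the projection away from the span of the large entries, from \cite{T16}. In this section $c, C > 0$ may depend on $\beta$.

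Let $d = N - n$ and $h = \lfloor\tau d\rfloor$, where $\tau \in (0, \beta/4]$ is a small number, depending on $\beta$, to be fixed below. Since $d \ge C\ln n$, we may assume that $h \ge \tau d/2 \ge 1$.

\bigskip

\textbf{Step 1. Blocks of columns.}

Split the columns into at most $2n/h$ blocks $J$ of size at most $h$, and let $A_J$ be the corresponding submatrices. Let $P_J$ be an orthogonal projection of rank $d$ that annihilates all columns outside $J$ and depends only on them. For a unit vector $x$, some block satisfies $\|x_J\|_2^2 \ge h/(2n)$, and $\|Ax\|_2 \ge \|P_JA_Jx_J\|_2$. So
\begin{equation}\label{blocks}
\smin(A) \ge \sqrt{\frac{h}{2n}}\,\min_J\smin(P_JA_J).
\end{equation}
Fix $J$ and condition on $P = P_J$, which is independent of $A_J$.

\bigskip

\textbf{Step 2. Removing the unbounded part.}

We can generate each entry of $A_J$ by drawing two independent copies $\zeta_{ij}, \zeta'_{ij}$ of it and using an independent random sign $\omega_{ij}$ to select one of them. Let
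$$
b_{ij} := \tfrac12(\zeta_{ij} - \zeta'_{ij})\ind_{\{|\zeta_{ij} - \zeta'_{ij}| \le 1\}}.
$$
Then $b_{ij}^2 \le 1/4$ and $\E b_{ij}^2 \ge \beta/4$. Since $0 \le P_{ii} \le 1$ and $\Tr P = d$, Chernoff's inequality shows that with probability at least $1 - he^{-\beta d/8}$,
\begin{equation}\label{spread}
\sum_i P_{ii}b_{ij}^2 \ge \beta d/8 \quad \text{for all } j \in J.
\end{equation}
Condition on pairs $(\zeta_{ij}, \zeta'_{ij})$ for which \eqref{spread} holds, and on the signs at the positions where $b_{ij} = 0$. Then $A_J = M + B$, where $M$ is fixed and $B = (\omega_{ij}b_{ij})$.

Let $Q$ project onto the part of the range of $P$ that is orthogonal to the columns of $M$. Then $\smin(PA_J) \ge \smin(QB)$. The projection $P - Q$ has rank at most $h$, so for all $j \in J$
$$
\frac{\beta d}{16} \le \frac{\beta d}{8} - \frac h4 \le \sum_i Q_{ii}b_{ij}^2 \le \frac d4.
$$

\bigskip

\textbf{Step 3. Net approximation.}

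For a unit vector $x \in \R^J$ we have
$$
\E\|QBx\|_2^2 = \sum_{j}x_j^2\sum_iQ_{ii}b_{ij}^2 \in [\beta d/16,\, d/4].
$$
Talagrand's inequality (see \cite{BLM}) says that a non-negative convex $1$-Lipschitz function $F$ of independent signs satisfies $\P\{|F - (\E F^2)^{1/2}| > s\} \le Ce^{-cs^2}$. It applies to $F = \|QBx\|_2$, and so
$$
\sqrt{\beta d}/8 \le \|QBx\|_2 \le \sqrt d
$$
with probability at least $1 - Ce^{-cd}$, where the constants do not depend on $\tau$.

Take a $(\sqrt\beta/32)$-net of the unit sphere of $\R^J$ with at most $(96/\sqrt\beta)^h$ points. If $\tau$ is small enough, both bounds hold on the whole net with probability at least $1 - Ce^{-cd/2}$. In that case $\|QB\| \le 2\sqrt d$, and therefore $\smin(QB) \ge \sqrt{\beta d}/16$.

It remains to take a union bound over at most $n$ blocks, which the assumption $d \ge C\ln n$ allows. By \eqref{blocks}, with probability at least $1 - e^{-cd}$ we have $\smin(A) \ge cd/\sqrt n \ge c(\sqrt N - \sqrt n)$. \qed

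\section{Discussion}\label{discussion section}

\subsection*{Dependence on $\eps$}
Optimizing \eqref{main estimate} over $\eps$ gives
$$
\smin(A)^{2/3} \ge \big(\sigma(\sqrt N - \sqrt n)\big)^{2/3} - \big(4\theta\sqrt{\ln n + t}\big)^{2/3}.
$$
We do not know whether the exponent $2/3$ can be replaced by $1$, as in \eqref{gordon}, at the price of a larger constant in the last term.

\subsection*{Square matrices}
For $N = n$ and discrete entries, no lower bound can hold with high probability uniformly over all shifts (\cite{TV}). Still, the $(k+1)$-st smallest singular value of a square matrix is at least the smallest singular value of its first $n - k$ columns. So under the assumption of Theorem~\ref{almost square} it is at least $ck/\sqrt n$ with probability $1 - e^{-ck}$, for any shift and $C\ln n \le k \le n/2$. Our arguments say nothing when $N - n$ is smaller than $\ln n$.

\subsection*{Regularization of the lower edge}
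When $N\sigma^2$ is smaller than $\theta^2\ln n$, the obstruction of Remark~\ref{sharpness} does occur. By the second part of Theorem~\ref{main}, it affects few singular values: all but $\alpha n$ of them obey \eqref{main estimate} with $\ln(1/\alpha)$ in place of $\ln n$. We expect that the problem is also local in the sense of \cite{ReV, Reb}, so that deleting columns is enough. We have not proved this.

\begin{conjecture}
Fix $\alpha \in (0, 1/2)$ and $\eps > 0$. Under the assumptions of Theorem~\ref{main}, with probability $1 - o(1)$ as $n \to \infty$, one can delete at most $\alpha n$ columns of $A$ so that the remaining matrix $\tilde A$ satisfies
$$
\smin(\tilde A) \ge \frac{\sigma(\sqrt N - \sqrt n)}{1 + \eps} - C(\eps)\,\theta\sqrt{\ln(1/\alpha)}.
$$
\end{conjecture}

\end{document}
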